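\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition} \newtheorem{definition}{Definition}
\theoremstyle{remark} \newtheorem{remark}{Remark}
\newcommand{\hmin}{h_{\min}}
\newcommand{\HM}{\mathsf{H}}
\title[Bogomolov instability for higher Chern classes]{Bogomolov instability for higher Chern classes of nef vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
By Bogomolov's theorem \cite{Bo78}, a vector bundle on a surface is unstable as soon as its second Chern class is too small. It is a long-standing problem to find a counterpart for higher Chern classes; see \cite{DRY06} and \cite{BMT14} for conjectures about $c_3$. We give such a counterpart for nef bundles, in every dimension.

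Let $E$ be a vector bundle of rank $r$ on an $n$-fold $X$. Let $\pi:P\to X$ be the bundle of one-dimensional quotients of $E$, of dimension $N=n+r-1$. Write $\xi$ for the tautological class, $F$ for the class of a fiber, and $s_n(E)=\xi^N$. The \emph{height} of a $d$-dimensional subvariety $V\subset P$ with $\pi(V)=X$ is
$$h(V)=\frac{\xi^d\cdot V}{\binom dn\,\xi^{d-n}\cdot F\cdot V}.$$
In particular $h(P)=s_n(E)/\binom Nn$. Over a curve this is the normalized height familiar from \cite{Zh95}, and the subvariety defined by a quotient bundle has height equal to the slope of that quotient.

\begin{theorem}\label{T:instability}
Let $E$ be a nef vector bundle of rank $r\geq n$ on a smooth projective $n$-fold $X$. Then either
\begin{equation}\label{e:bog}
\frac{c_n(E)}{\binom rn}\geq\frac{s_n(E)}{\binom{n+r-1}{n}},
\end{equation}
or $P$ contains a subvariety $V$ which dominates $X$ and satisfies $h(V)<h(P)$.
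\end{theorem}

For $n=2$, the inequality (\ref{e:bog}) is Bogomolov's inequality $2rc_2\geq(r-1)c_1^2$. The proof also measures the instability:

\begin{theorem}\label{T:height}
Under the same assumptions, let $\hmin(E)$ be the infimum of the heights of all subvarieties of $P$ which dominate $X$, including $P$ itself. Then
$$c_n(E)\geq\binom rn\,\hmin(E).$$
\end{theorem}

Both statements come from an estimate that holds for every K\"ahler form in the class $\xi$. To formulate it we need some notation.

\begin{definition}
Let $\omega$ be a K\"ahler form on $P$ in the class $\xi$. The tangent bundle of $P$ is the sum of $\ker d\pi$ and its orthogonal complement, and accordingly
$$\omega=\omega_V+\omega_H.$$
At a point over $x\in X$, the horizontal part $\omega_H$ is the pull-back of a positive $(1,1)$-form on $T_xX$. The \emph{harmonic mean} of $\omega_H^n$ is the volume form $\HM(\omega)$ on $X$ determined by
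$$\int_{\pi^{-1}(x)}\frac{\pi^*\HM(\omega)}{\omega_H^n}\;\omega^{r-1}=1\qquad\text{for all }x\in X.$$
Note that $\omega^{r-1}$ restricts to a probability measure on each fiber.
\end{definition}

\begin{theorem}\label{T:main}
Let $E$ be a vector bundle of rank $r\geq n$ on a compact K\"ahler $n$-fold $X$, and let $\omega$ be a K\"ahler form on $P$ in the class $\xi$. Then
$$c_n(E)\geq\binom rn\int_X\HM(\omega).$$
Equality holds if and only if the form
\begin{equation}\label{e:u}
u=\frac{\pi^*\HM(\omega)}{\omega_H^n}\,\sum_{i=0}^{n-1}(-1)^i\binom ri\,\omega_H^i\wedge\omega^{n-1-i}
\end{equation}
is closed.
\end{theorem}

\begin{remark}
The constants are optimal for all $r\geq n$. If $E=L^{\oplus r}$ with $L$ ample, then $c_n(E)=\binom rnL^n$ and $\hmin(E)=h(P)=L^n$, by Lemma \ref{L:easy} applied to a product metric. For $r=n$, equality in Theorem \ref{T:main} also holds for $L^{a_1}\oplus\dots\oplus L^{a_n}$ with $a_i>0$ and the direct sum metric. Indeed, the mean of $(\sum t_ia_i)^{-n}$ over the standard simplex is $1/(a_1\cdots a_n)$.
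\end{remark}

\begin{remark}
For $k\leq r$ and a $k$-dimensional subvariety $Z\subset X$, one bounds $c_k(E)\cdot Z$ by applying Theorem \ref{T:height} on a resolution of $Z$. So all Chern classes are covered.
\end{remark}

We call $E$ \emph{height semistable} if $\hmin(E)=h(P)$. This is not slope semistability, which does not imply (\ref{e:bog}) when $n=3$; see Remark \ref{R:slope}. We do not show that the destabilizing subvariety can be chosen linear, and we do not prove the conjectures in \cite{DRY06} or \cite{BMT14}, which concern other notions of stability.

We give three applications. Corollary \ref{C:ch3} bounds $\mathrm{ch}_3$ linearly by the discriminant. Corollary \ref{C:KL} is a version for $c_n$ of the Kobayashi--L\"ubke inequality \cite{Lu82}, together with its equality case. For $c_2$, the link with Segre forms is due to S. Diverio \cite{Di16}, and V. P. Pingali obtained an inequality of this type from a Monge--Amp\`ere equation \cite{Pi20}. Corollary \ref{C:griffiths} bounds $c_n$ of a Griffiths positive bundle from below by the integral of a positive density built from the curvature. P. Griffiths \cite{Gr69} had asked whether the Chern form itself is positive, and Y.-H. Du recently showed that it need not be \cite{Du26}.

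The positivity of $c_n$ for ample bundles is the theorem of S. Bloch and D. Gieseker \cite{BG71}, and our proof contains their hard Lefschetz argument. Hodge--Riemann relations for ample and nef bundles are studied in \cite{RT23} and \cite{LZ26}. The passage from heights to K\"ahler forms rests on the theorem of V. Datar and V. P. Pingali \cite{DP21}, which builds on the work of G. Chen \cite{Ch21}.

Section 2 derives Theorems \ref{T:instability} and \ref{T:height} and the applications from Theorem \ref{T:main}. Section 3 reviews the Bloch--Gieseker argument in the form we need. Section 4 reduces Theorem \ref{T:main} to Claim \ref{C:main} (Main Claim), an inequality on an arbitrary compact K\"ahler manifold. Section 5 contains a lemma on primitive forms, and the claim is proved in Section 6.

We work over $\mathbb{C}$. Manifolds are connected and of positive dimension, and \emph{subvarieties} are closed and irreducible. Classes of top degree are identified with numbers. Throughout, $E$ may be a \emph{twisted} bundle $E_0\langle\delta\rangle$ with $\delta\in H^{1,1}(X,\mathbb{R})$. This means that $P$ is the projective bundle of $E_0$, that $\xi=c_1(\mathcal{O}_P(1))+\pi^*\delta$, and that $\delta$ is added to each Chern root. In statements about projective $X$, we require $\delta$ to be the class of a $\mathbb{Q}$-divisor. The bundle $E$ is nef or ample when $\xi$ is.

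\section{Proof of Theorem \ref{T:height} and applications}
We first show that heights are exactly the obstruction to making $\omega_H^n$ large. One direction is elementary.

\begin{lemma}\label{L:easy}
Let $\omega$ be a K\"ahler form in $\xi$, and let $\mu$ be a volume form on $X$ with $\omega_H^n\geq\pi^*\mu$. Then $h(V)\geq\int_X\mu$ for every $V$ which dominates $X$.
\end{lemma}
\begin{proof}
Let $d=\dim V$. On the dense Zariski open subset where $V$ is smooth and $\pi|_V$ is a submersion, let $\omega'_H$ be the horizontal part of $\omega|_V$. On a tangent vector of $X$, the form $\omega_H$ computes the least squared length of a lift to $P$, while $\omega'_H$ computes the least squared length of a lift to $V$. Hence $\omega'_H\geq\omega_H$ as forms on $T_xX$, and on $V$ we have
$$\omega^d=\binom dn(\omega'_H)^n\wedge\omega^{d-n}\geq\binom dn\,\pi^*\mu\wedge\omega^{d-n}.$$
Now integrate over $V$.
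\end{proof}

For the other direction we use the following special case of the main theorem of \cite{DP21}.

\begin{theorem}[\cite{DP21}]\label{T:DP}
Let $M$ be a projective manifold of dimension $N$, with a K\"ahler form $\chi$ and a K\"ahler class $\xi$. Let $1\leq k\leq N-1$, and let $c,f>0$ be constants such that
$$\xi^N=c\,[\chi]^{N-k}\xi^k+f\,[\chi]^N.$$
Assume that every subvariety $V\subset M$ of codimension $p$, with $1\leq p\leq k$, satisfies
$$\binom Np\,\xi^{N-p}\cdot V>c\binom kp\,[\chi]^{N-k}\xi^{k-p}\cdot V.$$
Then $\xi$ contains a K\"ahler form $\omega$ with $\omega^N=c\,\chi^{N-k}\wedge\omega^k+f\,\chi^N$.
\end{theorem}

In codimension $p>k$, the condition of \cite{DP21} reads $\xi^{N-p}\cdot V>0$ and is automatic.

\begin{prop}\label{P:metric}
Let $E$ be ample of rank $r\geq2$ on a projective manifold $X$, and let $0<t<\hmin(E)$. Then there are a K\"ahler form $\omega$ in $\xi$ and a volume form $\mu$ on $X$ such that $\int_X\mu=t$ and $\omega_H^n\geq\pi^*\mu$.
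\end{prop}
\begin{proof}
Fix a K\"ahler form $\omega_0$ in $\xi$. Fix a K\"ahler form $\kappa$ on $X$, in a rational class, so small that $\xi-\pi^*[\kappa]$ is ample. Put
$$\tau=\frac{t}{\int_X\kappa^n},\qquad\mu=\tau\kappa^n,\qquad\chi=\pi^*\kappa+\epsilon\,\omega_0,$$
where $\epsilon>0$ is a rational number to be chosen. Then $\chi$ is a K\"ahler form and $[\pi^*\mu]=tF$.

Let $V\subset P$ be a subvariety of dimension $d\geq n$. We have
$$\tau\binom dn\,\pi^*[\kappa]^n\,\xi^{d-n}\cdot V\leq\frac{t}{\hmin(E)}\,\xi^d\cdot V.$$
If $V$ dominates $X$ this is the definition of $\hmin(E)$, and otherwise the left side is zero. By the choice of $\kappa$, we also have $\pi^*[\kappa]^j\xi^{d-j}\cdot V\leq\xi^d\cdot V$ for $0\leq j\leq n$. Expanding $[\chi]^n$ therefore gives
\begin{equation}\label{e:uniform}
\tau\binom dn\,[\chi]^n\,\xi^{d-n}\cdot V\leq\theta\;\xi^d\cdot V,
\end{equation}
where
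$$\theta=\frac{t}{\hmin(E)}+\tau\binom Nn\left((1+\epsilon)^n-1\right).$$
The number $\theta$ does not depend on $V$. Choose $\epsilon$ so that $\theta<1$.

We apply Theorem \ref{T:DP} on $P$ with $k=r-1$ and $c=\tau\binom Nn$. The constant $f$ is determined by the cohomological equation, and it is positive by (\ref{e:uniform}) for $V=P$. If $V$ has codimension $p\leq r-1$ and dimension $d=N-p$, then
$$\binom Nn\binom{r-1}{p}=\binom Np\binom dn,$$
so the hypothesis on $V$ also follows from (\ref{e:uniform}). We obtain a K\"ahler form $\omega$ in $\xi$ with
$$\omega^N\geq c\,\chi^n\wedge\omega^{r-1}\geq\binom Nn\,\pi^*\mu\wedge\omega_V^{r-1}.$$
Since $\omega^N=\binom Nn\,\omega_H^n\wedge\omega_V^{r-1}$, this says that $\omega_H^n\geq\pi^*\mu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:instability} and \ref{T:height}]
If $r=1$, then $n=1$ and $P=X$, and there is nothing to prove. Let $r\geq2$, and suppose first that $E$ is ample. Then $\hmin(E)>0$ by Lemma \ref{L:easy}. Given $0<t<\hmin(E)$, take $\omega$ and $\mu$ as in Proposition \ref{P:metric}. The inequality $\omega_H^n\geq\pi^*\mu$ implies $\HM(\omega)\geq\mu$, so Theorem \ref{T:main} gives $c_n(E)\geq\binom rnt$. Let $t$ tend to $\hmin(E)$.

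Now let $E$ be nef, and let $A$ be an ample class on $X$. For rational $\epsilon>0$ the bundle $E\langle\epsilon A\rangle$ is ample. The twist does not change the denominator of $h(V)$, and it does not decrease the numerator because $\xi$ and $\pi^*A$ are nef. Hence
$$c_n(E\langle\epsilon A\rangle)\geq\binom rn\hmin(E\langle\epsilon A\rangle)\geq\binom rn\hmin(E).$$
Letting $\epsilon\to0$ proves Theorem \ref{T:height}.

Finally, if (\ref{e:bog}) fails, then $\hmin(E)\leq c_n(E)/\binom rn<h(P)$. This proves Theorem \ref{T:instability}.
\end{proof}

We turn to the applications. Write $\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$.

\begin{coro}\label{C:ch3}
Let $E$ be a nef and height semistable bundle of rank $r\geq3$ on a smooth projective threefold. Then
$$12\,\mathrm{ch}_3\left(E\langle-c_1(E)/r\rangle\right)+\left(1-\frac{4}{r^2}\right)c_1(E)\cdot\Delta(E)\geq0.$$
\end{coro}
\begin{proof}
Put $m=c_1(E)/r$, and let $p_j$ be the power sums of the Chern roots of $E\langle-m\rangle$. Thus $p_1=0$, $p_2=-\Delta(E)/r$ and $p_3=6\,\mathrm{ch}_3(E\langle-m\rangle)$. We have
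\begin{align*}
c_3(E)&=\binom r3m^3-\frac{r-2}{2}\,mp_2+\frac{p_3}{3},\\
s_3(E)&=\binom{r+2}{3}m^3+\frac{r+2}{2}\,mp_2+\frac{p_3}{3}.
\end{align*}
So the left side of (\ref{e:bog}) minus the right side equals
$$\frac{6\left(2p_3-(r^2-4)\,mp_2\right)}{(r^2-1)(r^2-4)},$$
and this is non-negative by Theorem \ref{T:instability}.
\end{proof}

\begin{remark}
In rank two on a surface, Theorem \ref{T:instability} recovers Bogomolov's theorem. Suppose $c_1^2>4c_2$, and let $A$ be a polarization. After twisting we may assume that $E$ is ample and that $c_1$ is a multiple of $A$. The theorem gives a divisor $V$, of class $e\xi-\pi^*D$, with
$$s_2-\frac{c_1\cdot D}{e}=h(V)<h(P)=\frac{s_2}{3}.$$
Since $s_2=c_1^2-c_2>\frac34c_1^2$, we get $c_1\cdot D>\frac e2c_1^2$. So the equation of $V$ destabilizes $\mathrm{Sym}^eE$, and hence $E$ is not slope semistable with respect to $A$.
\end{remark}

\begin{remark}\label{R:slope}
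In dimension three, slope semistability does not imply (\ref{e:bog}). Let $X$ be the product of a curve and a surface, and let $M$ and $L$ be pull-backs of ample line bundles from the curve and the surface respectively. The nef bundle $E=M\oplus M\oplus L$ is slope polystable with respect to $M+2L$. However, $c_3(E)=0$ and $s_3(E)=2M\cdot L^2>0$. A small ample twist of $E$ is ample and still violates (\ref{e:bog}).
\end{remark}

The role of the Hermite--Einstein condition is played by the condition that $\omega_H^n$ be a pull-back from $X$.

\begin{coro}\label{C:KL}
In the setting of Theorem \ref{T:main}, assume that $\omega_H^n=\pi^*\mu$ for a volume form $\mu$ on $X$. Then $E$ is height semistable and (\ref{e:bog}) holds. If $n\geq2$ and equality holds in (\ref{e:bog}), then $E\langle-c_1(E)/r\rangle$ is nef, that is, $E$ is numerically projectively flat.
\end{coro}
\begin{proof}
We have $\HM(\omega)=\mu$ and $\omega^N=\binom Nn\pi^*\mu\wedge\omega^{r-1}$, so $\int_X\mu=h(P)$. The first two assertions follow from Lemma \ref{L:easy} and Theorem \ref{T:main}.

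Suppose that equality holds. Then the form (\ref{e:u}) is closed, which means that
\begin{equation}\label{e:du}
\left(\sum_{i=1}^{n-1}(-1)^i\,i\binom ri\,\omega_H^{i-1}\wedge\omega^{n-1-i}\right)\wedge d\omega_H=0.
\end{equation}
In local real coordinates on $X$, write $\omega_H=\sum g_{jl}\,dx_j\wedge dx_l$, where the $g_{jl}$ are functions on $P$. Grade forms by their vertical degree. Then $d\omega_H$ has components of vertical degree $0$ and $1$, and the second is
$$\sigma=\sum d_Vg_{jl}\wedge dx_j\wedge dx_l,$$
where $d_V$ is the vertical part of the differential. The bracket in (\ref{e:du}) has only components of even vertical degree. Its component of vertical degree $0$ is $\omega_H^{n-2}$ multiplied by
$$\sum_{i=1}^{n-1}(-1)^i\,i\binom ri=(-1)^{n-1}\,r\binom{r-2}{n-2}\neq0.$$
So the part of (\ref{e:du}) of vertical degree $1$ gives $\omega_H^{n-2}\wedge\sigma=0$. Wedging with $\omega_H^{n-2}$ is injective on horizontal two-forms, hence $\sigma=0$.

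The $g_{jl}$ are therefore constant on the fibers, so $\omega_H=\pi^*\kappa$ for a form $\kappa$ on $X$. Integration along the fibers gives $\pi_*(\omega^r)=r\kappa$. Thus $\kappa$ is closed and represents $c_1(E)/r$. It follows that $\omega_V=\omega-\pi^*\kappa$ is a closed semipositive form in the class $\xi-\pi^*c_1(E)/r$.
\end{proof}

The hypothesis holds whenever the local symmetries of $(X,E,\omega)$ act transitively on each fiber of $\pi$. Examples are the ample twists of the tangent and cotangent bundles of $\mathbb{P}^n$ and of compact ball quotients, where one twists by multiples of the canonical class.

\begin{coro}\label{C:griffiths}
Let $E$ be an untwisted Griffiths semipositive Hermitian bundle of rank $r\geq n$ on a compact K\"ahler $n$-fold $X$, with curvature $\Theta$. For a unit vector $e\in E_x$, put $\Theta_e=\langle\frac{i}{2\pi}\Theta\,e,e\rangle$, and let $de$ be the invariant probability measure on the unit sphere. Then
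$$c_n(E)\geq\binom rn\int_X\left(\int_{|e|=1}\frac{de}{\Theta_e^{\,n}}\right)^{-1}.$$
The integrand is understood to be zero where the inner integral diverges.
\end{coro}
\begin{proof}
Let $\omega_0$ be the first Chern form of the induced metric on $\mathcal{O}_P(1)$, and split the tangent bundle of $P$ by the Chern connection. At the point given by the quotient $E_x/e^\perp$, the form $\omega_0$ is the direct sum of the Fubini--Study form and $\Theta_e$, see \cite{Gr69}. Let $\kappa$ be a K\"ahler form on $X$. For $\epsilon>0$, the form $\omega=\omega_0+\epsilon\pi^*\kappa$ is K\"ahler, and
$$\omega_H^n=(\Theta_e+\epsilon\kappa)^n\geq\Theta_e^{\,n}.$$
Apply Theorem \ref{T:main} to $E\langle\epsilon[\kappa]\rangle$ and let $\epsilon\to0$.
\end{proof}

For the cotangent bundle of a K\"ahler metric of non-positive bisectional curvature, this is a curvature lower bound for $(-1)^n$ times the Euler characteristic of $X$.

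\section{The qualitative version of Theorem \ref{T:main}}
The following proposition and its proof are those of Bloch and Gieseker \cite{BG71}. We include them because we need the twisted case, as well as the two identities. From now on we put $q=r-n$, so that $N-2(n-1)=q+1$.

\begin{prop}\label{P:BG}
In the setting of Theorem \ref{T:main}, let
$$\alpha=\sum_{i=0}^{n-1}(-1)^i\,\pi^*c_i(E)\,\xi^{n-1-i}\in H^{2n-2}(P,\mathbb{R}).$$
Then $c_n(E)>0$, and
\begin{equation}\label{e:alpha}
\xi^{q+1}\alpha=(-1)^{n-1}c_n(E)\,\xi^qF,\qquad\xi^{q+1}\alpha^2=(-1)^{n-1}c_n(E).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1.}
The relation $\sum_{i=0}^r(-1)^i\pi^*c_i(E)\,\xi^{r-i}=0$ also holds for twisted bundles, because twisting adds the same class to $\xi$ and to every Chern root. The terms with $i>n$ vanish, and what remains is the first identity. Since $\pi^*c_i(E)\cdot F=0$ for $i>0$, we have
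$$\alpha\cdot\xi^qF=\xi^{r-1}F=1.$$
This gives the second identity, and it shows that $\alpha\neq0$.

\emph{Step 2.}
By the hard Lefschetz theorem, multiplication by $\xi^{q+1}$ is injective on $H^{2n-2}(P,\mathbb{R})$. The first identity then forces $c_n(E)\neq0$.

\emph{Step 3.}
Let $\kappa$ be a K\"ahler form on $X$. Step 2 applies to $E\langle t[\kappa]\rangle$ for every real $t\geq0$. So the polynomial $t\mapsto c_n(E\langle t[\kappa]\rangle)$ has no root in $[0,\infty)$. Its leading coefficient $\binom rn\int_X\kappa^n$ is positive, hence so is its value at $0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}
The class $\alpha$ inverts the Lefschetz operator in cohomology. We invert the same operator point by point, and then compare the two solutions.

\begin{proof}
\emph{Step 1.}
The forms $\omega_V$ and $\omega_H$ have ranks $r-1$ and $n$, so $\omega_V^r=0$ and $\omega_H^{n+1}=0$. Hence
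$$0=(\omega-\omega_H)^r=\sum_{i=0}^{n}(-1)^i\binom ri\,\omega_H^i\wedge\omega^{r-i}.$$
Move the term with $i=n$ to the other side, and multiply by the smooth positive function $\pi^*\HM(\omega)/\omega_H^n$. For the real $(n-1,n-1)$-form $u$ of (\ref{e:u}), this gives
\begin{equation}\label{e:pointwise}
\omega^{q+1}\wedge u=(-1)^{n-1}\binom rn\,\omega^q\wedge\pi^*\HM(\omega).
\end{equation}
The right side is closed, although $u$ need not be.

\emph{Step 2.}
Put $I=\binom rn\int_X\HM(\omega)>0$. Wedge (\ref{e:pointwise}) with $u$. As $\omega_H\wedge\pi^*\HM(\omega)=0$, only the term of $u$ with $i=0$ survives on the right. Integrating first along the fibers and using the definition of the harmonic mean, we find
\begin{equation}\label{e:local}
(-1)^{n-1}\int_P\omega^{q+1}\wedge u^2=\binom rn\int_P\frac{\pi^*\HM(\omega)}{\omega_H^n}\;\omega^{r-1}\wedge\pi^*\HM(\omega)=I.
\end{equation}

\emph{Step 3.}
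By (\ref{e:pointwise}), the class of $\omega^{q+1}\wedge u$ is $(-1)^{n-1}I\,\xi^qF$. Put
$$\beta=\frac{I}{c_n(E)}\,\alpha.$$
By (\ref{e:alpha}) we have $\xi^{q+1}\beta=[\omega^{q+1}\wedge u]$ and
\begin{equation}\label{e:global}
(-1)^{n-1}\,\xi^{q+1}\beta^2=\frac{I^2}{c_n(E)}.
\end{equation}
The quadratic form in (\ref{e:local}) is indefinite when $n\geq2$. Nevertheless, (\ref{e:local}) and (\ref{e:global}) can be compared.

\begin{claim}[Main Claim]\label{C:main}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $N$, and let $0\leq2p<N$. Let $u$ be a smooth real $(p,p)$-form such that $\omega^{N-2p}\wedge u$ is closed. Let $\beta\in H^{2p}(M,\mathbb{R})$ be the class with $[\omega]^{N-2p}\beta=[\omega^{N-2p}\wedge u]$. Then
$$(-1)^p\int_M\omega^{N-2p}\wedge u^2\;\geq\;(-1)^p\,[\omega]^{N-2p}\beta^2,$$
with equality if and only if $du=0$.
\end{claim}

\emph{Step 4.}
Grant the claim, and apply it on $P$ with $p=n-1$. By (\ref{e:local}) and (\ref{e:global}), we get $I\geq I^2/c_n(E)$. Since $I>0$, and $c_n(E)>0$ by Proposition \ref{P:BG}, this means that $c_n(E)\geq I$. Equality holds exactly when $du=0$.
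\end{proof}

\section{K\"ahler identities and primitive forms}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $N$. Write $L=\omega\wedge\cdot$, let $\Lambda$ be its adjoint, and let $G$ be the Green operator of the Laplacian. A form is \emph{primitive} if it is killed by $\Lambda$. We use the following standard facts, see \cite[\S\S1.2, 3.1--3.3]{Hu05}.

\begin{prop}\label{P:standard}
\leavevmode
\begin{enumerate}
\item A form $\theta$ of degree $k\leq N$ is primitive if and only if $L^{N-k+1}\theta=0$.
\item The operator $G$ is real, preserves types, and commutes with $d$, $d^*$ and $\Lambda$. Moreover $[\Lambda,d^*]=0$ and $[\Lambda,\partial]=i\bar\partial^*$.
\item If $v$ is a primitive $(p,p)$-form with $2p\leq N$, then
$$L^{N-2p}v=(-1)^p\,(N-2p)!\,*v.$$
\end{enumerate}
\end{prop}

In general, the coexact part of a $(p,p)$-form is neither primitive nor of pure type. Under the hypothesis of the claim it is both.

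\begin{lemma}\label{L:coexact}
Let $u$ be as in Claim \ref{C:main}. Then $v=d^*G\,du$ is a real primitive $(p,p)$-form, and $dv=du$.
\end{lemma}
\begin{proof}
By hypothesis $L^{N-2p}du=0$. The form $du$ has degree $2p+1\leq N$, so it is primitive by Proposition \ref{P:standard}(1). Since $\Lambda$ commutes with $d^*$ and $G$, the form $v$ is primitive. It is clearly real.

The components $\partial u$ and $\bar\partial u$ of $du$ have different types, so each of them is primitive. Therefore
$$i\,\bar\partial^*\partial u=\Lambda\partial\partial u-\partial\Lambda\partial u=0,$$
and conjugation gives $\partial^*\bar\partial u=0$. It follows that
$$v=G\,d^*du=G\left(\partial^*\partial u+\bar\partial^*\bar\partial u\right)$$
has type $(p,p)$.

Finally, $du$ is exact, so $du=(dd^*+d^*d)G\,du=dd^*G\,du=dv$.
\end{proof}

\section{The Hodge decomposition and the proof of the claim}
We now subtract a closed form from $u$ so that the remainder is primitive at every point. Reductions of this kind to the pointwise Hodge--Riemann relations appear in \cite{Ku95} and \cite{DN06}.

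\begin{proof}[Proof of Claim \ref{C:main} (Main Claim)]
Let $v$ be the form of Lemma \ref{L:coexact}. Then $b=u-v$ is closed. Since $v$ lies in the image of $d^*$, the form $*v$ is exact. By Proposition \ref{P:standard}(3), the form $\omega^{N-2p}\wedge v$ is exact as well. This has two consequences.

First, $[\omega]^{N-2p}[b]=[\omega^{N-2p}\wedge u]$, so $[b]=\beta$ by the hard Lefschetz theorem. Second, $\int_M\omega^{N-2p}\wedge v\wedge b=0$ by Stokes' theorem. Expanding $u^2=(b+v)^2$ and using Proposition \ref{P:standard}(3) once more, we obtain
$$(-1)^p\int_M\omega^{N-2p}\wedge u^2=(-1)^p\,[\omega]^{N-2p}\beta^2+(N-2p)!\int_Mv\wedge*v.$$
The last integral is the squared $L^2$-norm of $v$, which proves the inequality. Equality holds if and only if $v=0$. As $v=d^*G\,du$ and $dv=du$, this is equivalent to $du=0$.
\end{proof}

\begin{thebibliography}{BMT14}

\bibitem[BG71]{BG71}
S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971).

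\bibitem[BMT14]{BMT14}
A. Bayer, E. Macr\`i and Y. Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014).

\bibitem[Bog78]{Bo78}
F. A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978).

\bibitem[Che21]{Ch21}
G. Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem[Div16]{Di16}
S. Diverio, \emph{Segre forms and Kobayashi--L\"ubke inequality}, Math. Z. 283 (2016).

\bibitem[DN06]{DN06}
T.-C. Dinh and V.-A. Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. 16 (2006).

\bibitem[DP21]{DP21}
V. V. Datar and V. P. Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. 31 (2021).

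\bibitem[DRY06]{DRY06}
M. R. Douglas, R. Reinbacher and S.-T. Yau, \emph{Branes, bundles and attractors: Bogomolov and beyond}, arXiv:math/0604597.

\bibitem[Du26]{Du26}
Y.-H. Du, \emph{Griffiths positivity does not imply positivity of the top Chern form}, arXiv:2610.05931.

\bibitem[Gri69]{Gr69}
P. A. Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969.

\bibitem[Huy05]{Hu05}
D. Huybrechts, \emph{Complex Geometry: An Introduction}, Universitext, Springer, 2005.

\bibitem[K\"un95]{Ku95}
K. K\"unnemann, \emph{Some remarks on the arithmetic Hodge index conjecture}, Compositio Math. 99 (1995).

\bibitem[L\"ub82]{Lu82}
M. L\"ubke, \emph{Chernklassen von Hermite--Einstein-Vektorb\"undeln}, Math. Ann. 260 (1982).

\bibitem[LZ26]{LZ26}
E. Li and W. Zheng, \emph{Hodge--Riemann relations for nef bundles}, arXiv:2610.37650.

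\bibitem[Pin20]{Pi20}
V. P. Pingali, \emph{A vector bundle version of the Monge--Amp\`ere equation}, Adv. Math. 360 (2020).

\bibitem[RT23]{RT23}
J. Ross and M. Toma, \emph{Hodge--Riemann relations for Schur classes of ample vector bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[Zha95]{Zh95}
S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).

\end{thebibliography}
\end{document}
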